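\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\bc}{bc}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\mathrm k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\begin{document}

\title[Symbolic depth and bipartite connectivity]{A short proof of the bipartite connectivity bound for depth of symbolic powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(G)$ be the edge ideal of a simple graph $G$ in a polynomial ring $S$. Minh, T. N. Trung, and Vu proved that the stable value of $\depth S/I(G)^{(s)}$ does not exceed the bipartite connectivity number $\bc(G)$. We deduce their theorem from one observation about vertex covers, using only textbook facts on depth. The proof gives the inequality for every $s > |V(G)| - \bc(G)$.
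\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $S = \kk[x_1,\ldots,x_n]$ be a polynomial ring over a field $\kk$. For a squarefree monomial ideal $I$ of $S$, the function $s \mapsto \depth S/I^{(s)}$ is eventually constant. Work of Varbaro \cite{Va} and of Hoa, Kimura, Terai, and T. N. Trung \cite{HKTT} expresses its stable value through the symbolic analytic spread of $I$. When $I = I(G)$ is the edge ideal of a graph $G$, one would like to read this value from $G$.

Write $c(H)$ for the number of connected components of a graph $H$, isolated vertices included. The \emph{bipartite connectivity number} $\bc(G)$ is the least value of $c(H)$ over the maximal induced bipartite subgraphs $H$ of $G$. Hien, Lam, and N. V. Trung \cite{HLT} showed, in different terms, that the stable value is $1$ exactly when $\bc(G) = 1$. Minh, T. N. Trung, and Vu \cite[Theorem 1.1]{MTV} then defined $\bc(G)$ and proved that it always bounds the stable value from above. They also conjectured an exact formula, which Muta and Terai \cite{MuT} recently disproved.

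In this note, we give a short proof of the upper bound in the following form.

\begin{thm}\label{thm_main}
Let $G$ be a simple graph on $n$ vertices and $H$ a maximal induced bipartite subgraph of $G$. Then
$$\depth S/I(G)^{(s)} \le c(H) \quad \text{for all } s > |V(H)| - c(H).$$
In particular,
$$\lim_{s\to\infty} \depth S/I(G)^{(s)} \le \bc(G).$$
\end{thm}

The first inequality appears in \cite[Lemma 3.2]{MTV} for $s > |E(H)|$. From that paper we take the idea of forming the colon by a product of edges of $H$ and comparing it with the edge ideal of a disjoint union of complete bipartite graphs. The simplification lies in the computation of this colon, which is the main step.

In \cite{MTV}, the radical of the colon is computed in two parts. Inside $H$, the problem is reduced to ordinary powers for connected bipartite graphs and settled by \cite[Lemma 3.1]{T} and \cite[Lemma 2.19]{MNPTV}. These rely on degree complexes and on the theorem of Simis, Vasconcelos, and Villarreal \cite{SVV}. Each vertex outside $H$ is treated by factoring a monomial along an induced odd cycle. One then needs the inequality $\depth S/J \le \depth S/\sqrt{J}$ for monomial ideals \cite{HTT}, and a further step for larger exponents.

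We replace all of this by the following remark: if a vertex cover of $G$ meets $H$ in an independent set, then, by maximality, it contains every vertex outside $H$. This determines the colon ideal itself, for all exponents in the stated range at once.

Testing membership in $I^{(s)}$ against vertex covers is a standard technique. It underlies the description of degree complexes of symbolic powers by Minh and N. V. Trung \cite{MT}. It is used in \cite{MTV} for complete graphs and odd cycles, and in \cite[Theorem 3.1]{MuT}, to compute the colon by a monomial having the same degree on all minimal covers. Colons of symbolic powers by products of edges also occur in work of Seyed Fakhari \cite{SF} on regularity.

Section \ref{sec_pre} fixes the notation and proves two known facts on depth, so that the argument is self-contained. Section \ref{sec_stable} contains the proof of Theorem \ref{thm_main}.

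\section{Preliminaries}\label{sec_pre}

For $C \subseteq [n] = \{1,\ldots,n\}$, let $\pp_C = (x_v \mid v \in C)$, with $\pp_\emptyset = 0$. For a monomial $g = x^{\ba}$, let $\deg_C g = \sum_{v \in C} a_v$.

\subsection{Depth}
We use the Auslander--Buchsbaum formula $\depth M + \pd M = n$ for nonzero finitely generated graded $S$-modules $M$; see \cite{BH}. The next inequality is due to Rauf \cite[Corollary 1.3]{R}. We prove it by the standard device of truncating a resolution.

\begin{lem}\label{lem_colon}
If $J$ is a monomial ideal and $x^{\ba} \notin J$, then
$$\depth S/J \le \depth S/(J : x^{\ba}).$$
\end{lem}

\begin{proof}
The functor $M \mapsto M_{\ge \ba} = \bigoplus_{\bb \ge \ba} M_{\bb}$ on $\ZZ^n$-graded modules is exact, and it sends $S(-\bb)$ to $S(-\max(\ba,\bb))$. Here the order and the maximum are componentwise. It therefore turns the minimal $\ZZ^n$-graded free resolution of $S/J$ into a free resolution of
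$$(S/J)_{\ge \ba} = x^{\ba} (S/J) \cong \big(S/(J : x^{\ba})\big)(-\ba).$$
Hence $\pd S/(J : x^{\ba}) \le \pd S/J$, which is the assertion.
\end{proof}

\subsection{Graphs and their edge ideals}
Let $G$ be a simple graph on $[n]$. We identify an edge $\{u,v\}$ with the monomial $x_ux_v$; these monomials generate $I(G)$. A set of vertices is \emph{independent} if it contains no edge, and is a \emph{vertex cover} if its complement is independent. A graph is \emph{bipartite} if its vertex set is a union of two independent sets.

A connected bipartite graph has a unique partition into two independent sets $X$ and $Y$, called its \emph{sides}. For a single vertex $u$, we take $X = \{u\}$ and $Y = \emptyset$. Let $H$ be a bipartite graph with $V(H) \subseteq [n]$, and let $H_1,\ldots,H_c$ be its components. Denote the sides of $H_i$ by $X_i$ and $Y_i$, and set
$$W = [n] \setminus V(H), \qquad J_H = \pp_W + \sum_{i=1}^c \pp_{X_i}\pp_{Y_i}.$$

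\begin{lem}\label{lem_depth}
We have $\depth S/J_H = c$.
\end{lem}

\begin{proof}
Write $S/J_H = A_1 \otimes_\kk \cdots \otimes_\kk A_c$, where
$$A_i = \kk[x_v \mid v \in V(H_i)]/(x_ux_v \mid u \in X_i,\ v \in Y_i).$$
Each $A_i$ has a linear nonzerodivisor $\ell_i$ such that $A_i/(\ell_i)$ has a nonzero element $z_i$ killed by all the variables. Indeed, if $H_i$ is a single vertex $u$, take $\ell_i = x_u$ and $z_i = 1$. Otherwise, pick $u \in X_i$ and $v \in Y_i$. Then $\ell_i = x_u - x_v$ lies in neither of the two minimal primes of the reduced ring $A_i$, and we take for $z_i$ the common class of $x_u$ and $x_v$.

Since tensoring over $\kk$ is exact, $\ell_1,\ldots,\ell_c$ is a regular sequence on $S/J_H$. It is maximal because $z_1 \otimes \cdots \otimes z_c$ is a nonzero socle element of the quotient.
\end{proof}

\subsection{Symbolic powers of edge ideals}
By definition, $I(G)^{(s)}$ is the intersection of the ideals $\pp_C^s$ over the minimal vertex covers $C$ of $G$. Including the non-minimal covers does not change the intersection. Thus, for a monomial $g$,
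\begin{equation}\label{eq_membership}
g \notin I(G)^{(s)} \iff \deg_C g \le s-1 \text{ for some vertex cover } C \text{ of } G.
\end{equation}

\section{Stable value of depth of symbolic powers}\label{sec_stable}

In this section, $H$ is a maximal induced bipartite subgraph of $G$, and $H_i$, $X_i$, $Y_i$, $W$, $J_H$ are as above. Choose a spanning tree in each $H_i$ and let $T$ be their union. It has $|V(H)| - c(H)$ edges.

\begin{lem}\label{lem_key}
Let $f$ be a product of $s-1$ edges of $T$ in which every edge of $T$ occurs at least once. Then
$$I(G)^{(s)} : f = J_H.$$
\end{lem}

\begin{proof}
A vertex cover $C$ of $G$ meets every edge, so $\deg_C f \ge s-1$. Call $C$ \emph{tight} if equality holds, that is, if $C$ contains exactly one end of each edge of $T$. We claim that the tight covers are precisely the sets
\begin{equation}\label{eq_tight}
W \cup Z_1 \cup \cdots \cup Z_c \quad \text{with } Z_i \in \{X_i, Y_i\}.
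\end{equation}
Since $H$ is induced, each of these sets has independent complement. So it is a vertex cover, and it is clearly tight.

Conversely, let $C$ be tight. Membership in $C$ alternates along every path of $T$, so $C \cap V(H_i)$ is $X_i$ or $Y_i$ for each $i$. Hence $C \cap V(H)$ is independent in $G$. So is $[n] \setminus C$. The union of these two sets contains $V(H)$ and induces a bipartite subgraph of $G$, so it equals $V(H)$ by maximality. Thus $W \subseteq C$, and the claim is proved.

Now let $g$ be a monomial. By Eq.~\eqref{eq_membership}, $fg \notin I(G)^{(s)}$ if and only if $\deg_C g = 0$ for some tight cover $C$. By Eq.~\eqref{eq_tight}, this says that the support of $g$ misses $W$ and, for each $i$, misses $X_i$ or $Y_i$. This is exactly the condition $g \notin J_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $G$ has no edges, then $H = G$ and $\depth S/I(G)^{(s)} = n = c(H)$ for all $s \ge 1$. Otherwise $H$ has an edge, because an independent set together with one more vertex still induces a bipartite graph. Hence $T$ has an edge, and a monomial $f$ as in Lemma \ref{lem_key} exists for every $s > |V(H)| - c(H)$. Lemmas \ref{lem_colon}, \ref{lem_key}, and \ref{lem_depth} give
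$$\depth S/I(G)^{(s)} \le \depth S/(I(G)^{(s)} : f) = \depth S/J_H = c(H).$$
For the statement on the limit, choose $H$ with $c(H) = \bc(G)$.
\end{proof}

\begin{exm}
Let $G$ be the cycle $1, 2, \ldots, n$ of odd length $n \ge 5$, and let $H = T$ be the path $1, \ldots, n-1$. There are two tight covers, and for $s \ge n-1$ Lemma \ref{lem_key} reads
$$I(G)^{(s)} : f = (x_n) + (x_1, x_3, \ldots, x_{n-2})(x_2, x_4, \ldots, x_{n-1}).$$
Thus $\depth S/I(G)^{(s)} \le 1$ for all $s \ge n-1$. By \cite[Theorem 1.6]{MTV}, the depth first equals $1$ at $s = n-2$. For these graphs, the range of exponents in Theorem \ref{thm_main} is therefore within one of the best possible.
\end{exm}

\begin{thebibliography}{MNPTV}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[HTT]{HTT} J. Herzog, Y. Takayama, and N. Terai, \emph{On the radical of a monomial ideal}, Arch. Math. \textbf{85} (2005), 397--408.

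\bibitem[HLT]{HLT} H. T. T. Hien, H. M. Lam, and N. V. Trung, \emph{Decreasing behavior of the depth functions of edge ideals}, J. Algebraic Combin. \textbf{59} (2024); arXiv:2212.14792.

\bibitem[HKTT]{HKTT} L. T. Hoa, K. Kimura, N. Terai, and T. N. Trung, \emph{Stability of depths of symbolic powers of Stanley--Reisner ideals}, J. Algebra \textbf{473} (2017), 307--323.

\bibitem[MNPTV]{MNPTV} N. C. Minh, L. D. Nam, T. D. Phong, P. T. Thuy, and T. Vu, \emph{Comparison between regularity of small symbolic powers and ordinary powers of an edge ideal}, J. Combin. Theory Ser. A \textbf{190} (2022), 105621.

\bibitem[MT]{MT} N. C. Minh and N. V. Trung, \emph{Cohen--Macaulayness of monomial ideals and symbolic powers of Stanley--Reisner ideals}, Adv. Math. \textbf{226} (2011), 1285--1306.

\bibitem[MTV]{MTV} N. C. Minh, T. N. Trung, and T. Vu, \emph{Stable value of depth of symbolic powers of edge ideals of graphs}, Pacific J. Math. \textbf{329} (2024), 147--164; arXiv:2308.09967.

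\bibitem[MuT]{MuT} Y. Muta and N. Terai, \emph{Symbolic depth functions of edge ideals via local graph structure}, preprint (2026), arXiv:2610.39630.

\bibitem[R]{R} A. Rauf, \emph{Depth and Stanley depth of multigraded modules}, Comm. Algebra \textbf{38} (2010), 773--784.

\bibitem[SF]{SF} S. A. Seyed Fakhari, \emph{On the regularity of small symbolic powers of edge ideals of graphs}, Math. Scand. \textbf{129} (2023).

\bibitem[SVV]{SVV} A. Simis, W. V. Vasconcelos, and R. H. Villarreal, \emph{On the ideal theory of graphs}, J. Algebra \textbf{167} (1994), 389--416.

\bibitem[T]{T} T. N. Trung, \emph{Stability of depths of powers of edge ideals}, J. Algebra \textbf{452} (2016), 157--187.

\bibitem[Va]{Va} M. Varbaro, \emph{Symbolic powers and matroids}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2357--2366.

\end{thebibliography}

\end{document}
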